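\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cS{{\mathcal S}}

\title{Short proofs of Ramsey theorems for Berge hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B^rG$ be the family of $r$-uniform Berge copies of a graph $G$. Gerbner, Methuku, Omidi and Vizer determined the Ramsey number $R(B^rG_1,\dots,B^rG_c)$ for $r=2c$, provided the largest of the graphs has $n\ge 6r\binom r2$ vertices. In particular, $R^c(B^rK_n)=n+1$, while $R^c(B^rG)=n$ for every non-complete $n$-vertex graph $G$.

We derive this theorem from Hall's theorem and one double count. The proof works already for $n\ge r\binom r2+r-1$. We also shorten the proof of their theorem on $3$-uniform Berge trees. Both statements need a small correction, which we supply.
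\end{abstract}

\section{Introduction}

A hypergraph $\cH$ contains a \textit{Berge copy} of a graph $G$, or a \textit{Berge-$G$}, if the vertices of $G$ can be placed on distinct vertices of $\cH$ in such a way that the edges of $G$ lie in distinct hyperedges. We say that these hyperedges \textit{represent} the edges. Isolated vertices of $G$ have to be placed too. The notion is due to Gerbner and Palmer \cite{gp}, and it generalizes Berge paths and cycles.

We write $K_n$, $P_n$ and $S_n$ for the clique, path and star with $n$ vertices, and $\cK_n^r$ for the complete $r$-uniform hypergraph with $n$ vertices. The Ramsey number $R(B^rG_1,\dots,B^rG_c)$ is the least $N$ such that every coloring of the hyperedges of $\cK_N^r$ with colors $1,\dots,c$ has a Berge-$G_i$ of color $i$ for some $i$. In this notation each $G_i$ is assumed to have an edge. If all the graphs equal $G$, we write $R^c(B^rG)$.

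Such numbers were first considered for cycles, by Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp \cite{glss}. General graphs were taken up independently by Axenovich and Gy\'arf\'as \cite{ag}, by Salia, Tompkins, Wang and Zamora \cite{stwz}, and by Gerbner, Methuku, Omidi and Vizer \cite{gmov}. The last of these papers shows that $r=2c$ is the critical uniformity: for large $n$, the number $R^c(B^rK_n)$ equals $n$ above it and exceeds $n$ by a linear term below it. Its main theorem settles the critical case for arbitrary graphs. For two colors and two cliques the answer was also found in \cite{stwz}, partly by computer. Further bounds for $r<2c$ were given by Gerbner \cite{g} and P\'alv\"olgyi \cite{p}. Our references to statements in \cite{gmov} follow its arXiv version.

\subsection*{New results}

Our purpose is to give a simpler proof for $r=2c$. Given a graph $G$ with at most $n$ vertices, add isolated vertices until it has exactly $n$. We call $G$ \textit{good} if it has at most $\binom{n-r+2}{2}$ edges, and there is a set $A$ of $r-2$ vertices such that every $U\subseteq V(G)\setminus A$ meets at most
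\[
g(|U|):=|U|(n-r+1)-\binom{|U|}{2}
\]
edges of $G$.

\begin{thm}\label{main}
Let $r=2c\ge4$ and $n\ge r\binom r2+r-1$. If the largest of the graphs $G_1,\dots,G_c$ has $n$ vertices, then
\[
R(B^rG_1,\dots,B^rG_c)=
\begin{cases}
n+1&\textup{if some $G_i$ is not good and all the others are $K_n$,}\\
n&\textup{otherwise.}
\end{cases}
\]
\end{thm}

This is \cite[Theorem 2]{gmov}, where $n\ge 6r\binom r2$ is required. For two colors the threshold drops from $144$ to $27$.

We have stated the definition of a good graph in the form that the proof in \cite{gmov} uses. The printed definition omits the bound on the total number of edges. It also bounds the degree sum of $U$ instead of the number of edges meeting $U$, by $g(|U|)$ in one place and by $g(|U|)+|U|$ in another. With that wording the theorem is false. Indeed, any four vertices of $K_{n-r+2}$ violate both degree-sum bounds, whereas $R(B^4K_n,B^4K_{n-2})=n$ for $n\ge34$ by \cite{stwz}.

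The proof in \cite{gmov} classifies the pairs of vertices according to two codegree thresholds, selects a suitable color, and builds a Berge clique in that color by two successive matchings. Our proof has none of these steps. We take an obstruction to Hall's condition in every color, and count the hyperedges that contain a pair from each obstruction. Their number is less than the sum of the sizes of the obstructions, and more than half of the product. This forces all the obstructions but one to be single pairs, and the theorem follows.

Two ingredients of the count come from \cite{gmov}. Hall obstructions for all colors are combined through a sum and a product in the proof of Theorem 3(ii) there, inside the link of a vertex. The fact that $c$ pairs which are not disjoint lie in many common hyperedges is used in Lemma 13 there. What is new is that the count can be applied to the whole clique at once, since the upper bound on the number of hyperedges also limits the overlaps between the obstructions. The coloring for the lower bound is that of \cite{gmov}; for $c=2$ it also appears in \cite{stwz}.

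We also simplify the proof of the other exact theorem of that paper, \cite[Theorem 6]{gmov}.

\begin{thm}\label{trees}
If $T_1$ and $T_2$ are trees with $n=|V(T_1)|\ge|V(T_2)|\ge2$, then
\[
R(B^3T_1,B^3T_2)=
\begin{cases}
n+1&\textup{if $n\le3$, or $n=|V(T_2)|=4$, or $T_1=T_2=S_5$,}\\
n&\textup{otherwise.}
\end{cases}
\]
\end{thm}

The pair $(P_3,P_2)$ is missing from the exceptions in \cite{gmov}. It belongs there because $\cK_3^3$ has only one hyperedge.

Section \ref{prel} recalls Hall's theorem and explains the role of good graphs. Theorem \ref{main} is proved in Section \ref{large}. Section \ref{small}, which is independent of it, proves Theorem \ref{trees}.

\section{Preliminaries}\label{prel}

Call a set $F$ of pairs of vertices \textit{deficient} in a hypergraph $\cH$ if fewer than $|F|$ hyperedges of $\cH$ contain a member of $F$. In particular, a deficient set is non-empty. In a colored hypergraph, $F$ is \textit{$i$-deficient} if it is deficient in the hypergraph of color $i$. The only outside result we use is Hall's theorem \cite{hall}, in the following form.

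\begin{quote}
\textit{The edges of a graph placed on $V(\cH)$ can be represented by distinct hyperedges of $\cH$ if and only if no set of these edges is deficient in $\cH$.}
\end{quote}

The next lemma is implicit in \cite{gmov}, where the embedding is built in three steps. Here we check Hall's condition directly.

\begin{lemma}\label{good}
Let $V$ be an $n$-set, let $A\subseteq V$ have size $r-2$, and let $\cS_A$ consist of all $r$-subsets of $V$ containing $A$. A graph $G$ with at most $n$ vertices is good if and only if $\cS_A$ contains a Berge-$G$.
\end{lemma}

\begin{proof}
The hyperedges of $\cS_A$ correspond to the pairs in $V\setminus A$. Thus there are $\binom{n-r+2}{2}$ of them, and exactly $g(|U|)$ meet a given $U\subseteq V\setminus A$. So a graph with a Berge copy in $\cS_A$ is good.

Conversely, place a good graph $G$ on $V$ with its distinguished set on $A$, and let $F\subseteq E(G)$. If an edge of $F$ lies inside $A$, then all $\binom{n-r+2}{2}\ge|F|$ hyperedges contain it. Otherwise let $U$ be the set of vertices joined to $A$ by an edge of $F$. At most $g(|U|)$ edges of $F$ meet $U$, and each of the $g(|U|)$ hyperedges meeting $U$ contains an edge of $F$. Every other $f\in F$ is disjoint from $A\cup U$ and gives a further hyperedge $A\cup f$. Hence $F$ is not deficient.
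\end{proof}

\section{Large uniformity}\label{large}

\subsection{Deficient sets in all colors}

\begin{lemma}\label{key}
Let $r=2c\ge4$ and $N\ge r\binom r2+r-1$. Suppose that in a $c$-colored $\cK_N^r$ the set $F_i$ is $i$-deficient for each $i\le c$. Then at most one $F_i$ has more than one member.
\end{lemma}

\begin{proof}
Put $s_i=|F_i|$, and assume that $s_c$ is the largest of these numbers. Let $\cH$ be the set of hyperedges that contain a pair from every $F_i$. At most $s_i-1$ of them have color $i$, so
\begin{equation}\label{upper}
|\cH|\le\sum_{i=1}^c(s_i-1)<cs_c.
\end{equation}

Call $f\in F_c$ \textit{crowded} if $|f_1\cup\dots\cup f_{c-1}\cup f|<r$ for some $f_1\in F_1,\dots,f_{c-1}\in F_{c-1}$. Such a union is contained in an $(r-1)$-set, so a crowded pair lies in at least $N-r+1\ge r\binom r2$ members of $\cH$. Each member of $\cH$ contains $\binom r2$ pairs. Hence the number of crowded pairs is at most $|\cH|/r$, which is less than $s_c/2$ by \eqref{upper}.

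Let $F$ consist of the pairs of $F_c$ that are not crowded, so $|F|>s_c/2$. Whenever we choose one pair from each of $F_1,\dots,F_{c-1},F$, the chosen pairs are disjoint. Thus these $c$ non-empty families cover pairwise disjoint vertex sets, and different choices have different unions. All these unions belong to $\cH$, so
\begin{equation}\label{lower}
|\cH|\ge s_1\cdots s_{c-1}|F|>\tfrac12\,s_1\cdots s_c.
\end{equation}

Put $x=\sum_{i<c}(s_i-1)$ and $y=s_c-1$. Since $s_1\cdots s_{c-1}\ge1+x$, inequalities \eqref{upper} and \eqref{lower} give $(1+x)(1+y)<2(x+y)$, that is, $(x-1)(y-1)<0$. So $x=0$ or $y=0$. As $s_c$ is the largest, in both cases $s_1=\dots=s_{c-1}=1$.
\end{proof}

\subsection{The case $r=2c$. Proof of Theorem \ref{main}}

Let $N\in\{n,n+1\}$, and suppose that a $c$-colored $\cK_N^r$ has no Berge-$G_i$ of color $i$ for any $i$. We show that $N=n$, that $c-1$ of the graphs are $K_n$, and that the remaining graph is not good. This proves both upper bounds.

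No color contains a Berge-$K_N$, so by Hall's theorem each color $i$ has an $i$-deficient set. Let $F_i$ be a largest one. By Lemma \ref{key}, after renumbering the colors together with the graphs, we have $F_i=\{e_i\}$ for all $i<c$. Thus $e_i$ lies in no hyperedge of color $i$.

Fix $i<c$. No $i$-deficient set avoids $e_i$, since adding $e_i$ to it would give an $i$-deficient set larger than $F_i$. By Hall's theorem, color $i$ contains a Berge copy of $K_N-e_i$. So $G_i$ is not isomorphic to a subgraph of $K_N-e_i$, which forces $N=n$ and $G_i=K_n$.

Now take an $(r-2)$-set $A\supseteq e_1\cup\dots\cup e_{c-1}$. Every hyperedge containing $A$ has color $c$, so $G_c$ is not good by Lemma \ref{good}, as required.

\smallskip

For the lower bound $n$, give all hyperedges of $\cK_{n-1}^r$ a color whose graph has $n$ vertices. For the lower bound $n+1$, let $G_1=\dots=G_{c-1}=K_n$ and suppose that $G_c$ is not good. Choose disjoint pairs $e_1,\dots,e_{c-1}$ in an $n$-set, and let $A$ be their union. Give color $c$ to the $r$-sets containing $A$, and give any other $r$-set $H$ a color $i$ with $e_i\not\subseteq H$. For $i<c$ there is no Berge-$K_n$ of color $i$, as $e_i$ cannot be represented. By Lemma \ref{good} there is no Berge-$G_c$ of color $c$. \qed

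\section{Small uniformity}\label{small}

In this section $r=3$ and the two colors are blue and red. Following \cite{gmov}, we call a pair \textit{deep blue} if all triples containing it are blue, and define \textit{deep red} likewise.

The simplification comes from running the induction over forests. Cases 1--3 below are adapted from the first three cases in \cite{gmov}, and deleting a vertex from a deep pair of each color is an idea from Case 4.3 there. Once forests are allowed, deleting just these two vertices is enough. This replaces the classification of trees in \cite[Lemma 11]{gmov} and the subcases that depend on it.

\subsection{Berge forests}

\begin{proposition}\label{forests}
Let $T_1$ and $T_2$ be forests with $n\ge4$ vertices each. If $n=4$, assume that they are not both trees, and if $n=5$, assume that they are not both $S_5$. Then every blue-red $\cK_n^3$ contains a blue Berge-$T_1$ or a red Berge-$T_2$.
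\end{proposition}

\begin{proof}
We use induction on $n$. For $n=4$ we may assume that $T_2$ has at most two edges. Two red triples, say $123,124$, represent both $13,14$ and $13,24$, so they give a Berge-$T_2$. Otherwise there are three blue triples, which we can label $v12,v23,v31$. They represent both the star $v2,v3,v1$ and the path $12,23,v1$, and one of these contains a copy of $T_1$.

For $n\ge5$ we may assume that both forests are trees. Indeed, a disconnected forest extends to a tree that is not a star: add edges until two components remain, and join these at vertices of degree at most one.

Let $n=5$. If a vertex $v$ lies in four triples of one color, then removing $v$ from them leaves a $4$-cycle or a triangle with a pendant edge. So we can label them $v1x,v12,v23,v34$ with $x\in\{3,4\}$. They represent each of the three trees on five vertices:
\[
v1,v2,v3,v4;\qquad v1,v2,v3,34;\qquad v1,12,23,34.
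\]
Otherwise every vertex lies in exactly three triples of each color. Then each color has five triples, and their complements form a $2$-regular graph, that is, a $5$-cycle. Say $T_1\ne S_5$, and label the blue triples $123,234,345,451,512$. The first four represent both $12,23,34,45$ and $13,23,34,45$, and one of these trees is $T_1$.

From now on $n\ge6$. Up to exchanging the colors together with the trees, one of the following cases holds. In each case we assume that the earlier ones fail for both colors.

\medskip

\textbf{Case 1.} Some vertex $v$ lies in no deep pair.

Unless $T_1=T_2=S_6$, we can delete a leaf from each tree so that the remaining trees are not both $S_5$. By induction, one of them has a Berge copy in its own color on the vertices other than $v$. Place the missing leaf on $v$. Its edge is not deep, so it lies in a triple of the required color. This triple contains $v$ and is therefore unused.

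If $T_1=T_2=S_6$, we may assume that five of the ten triples through $v$ are blue. Every pair containing $v$ lies in a blue triple. For $2\le j\le5$ and any $j$ such pairs, at least $5-\binom{5-j}{2}\ge j$ blue triples contain one of them. Hall's theorem gives a blue Berge-$S_6$.

\medskip

\textbf{Case 2.} $T_1$ is a star and some pair $uv$ is deep blue.

Suppose a blue triple contains exactly one of $u,v$, say it is $uwz$. Represent $uw$ by $uwz$, $uv$ by $uvw$, and every other $uy$ by $uvy$. This is a blue Berge-$T_1$.

If there is no such triple, then every pair except $uv$ lies in at least two red triples. Place $T_2$ so that $uv$ is not an edge. A triple contains at most two edges of a tree, so no set of edges of $T_2$ is deficient in red. Hall's theorem gives a red Berge-$T_2$.

\medskip

\textbf{Case 3.} Every vertex $u$ lies in a deep blue pair $uu'$.

By Case 2, $T_1$ is not a star, so it has two disjoint edges $e$ and $f$. Place $T_1$ so that $e$ is deep blue, and choose a root. Represent each edge $uv$ that is not deep blue, where $u$ is the parent of $v$, by the blue triple $uvu'$. The only other edge that could receive this triple is $vu'$, with $v$ as the parent. That would require $v'=u$, but $uv$ is not deep blue. So these triples are distinct.

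Now represent the deep blue edges greedily, leaving $e$ to the end. Each lies in $n-2$ blue triples, of which at most $n-3$ have been used when its turn comes. For $e$ this holds because the triple representing $f$ cannot contain $e$.

\medskip

\textbf{Case 4.} There are a deep blue pair $xx'$ and a deep red pair $yy'$.

These pairs are disjoint, as no triple contains both. By Case 2, neither tree is a star. In $T_i$ let $v_i$ have the largest degree among the neighbors of leaves. Delete $v_i$ and one leaf adjacent to it, obtaining a forest $T_i'$ with $n-2$ vertices. If $T_i'$ is connected, then $v_i$ has degree two, and hence so does every neighbor of a leaf of $T_i$. In this event $T_i'$ is not a star, since its center would have degree at least three and be adjacent to a leaf of $T_i$. If moreover $n=6$, then $T_i=P_6$, since three leaves, their neighbors and a vertex of degree at least three would make seven vertices.

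Thus, unless $T_1=T_2=P_6$, induction applies to the vertices other than $x$ and $y$. By symmetry, suppose that it gives a blue Berge-$T_1'$. Place $v_1$ on $x$ and the deleted leaf on $y$. Represent each edge $xz$ with $z\ne x'$ by $xx'z$. If $xx'$ is an edge, represent it by $xx'w$, where $w\neq x$ is not adjacent to $x$; such a vertex exists because $T_1$ is not a star. These triples are blue and distinct, and they were not used before since they contain $x$.

Finally, let $T_1=T_2=P_6$. By Case 1 and symmetry, at least three vertices lie in deep blue pairs. Choose deep blue pairs $ab$ and $pq$ with $p\notin\{a,b\}$. Name the vertices other than $a,b,p$ as $u,w,z$, so that $q\notin\{u,w\}$. The path $a,u,p,w,b,z$ is represented by the distinct blue triples $abu$, $pqu$, $pqw$, $abw$, $abz$.
\end{proof}

\subsection{Berge trees. Proof of Theorem \ref{trees}}

The upper bound is clear for $n=2$. For $n\ge3$, add isolated vertices to both trees until their order equals the claimed Ramsey number, and apply Proposition \ref{forests}.

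The all-blue $\cK_{n-1}^3$ gives the lower bound $n$. In the exceptional cases we color $\cK_n^3$ as follows. For $n\le3$, color all triples blue; there are fewer than $n-1$ of them. For $n=|V(T_2)|=4$, use each color twice. For $T_1=T_2=S_5$, color $123,234,345,451,512$ blue and the other triples red, as in \cite{gmov}; then no vertex lies in four triples of one color. \qed

\section{Concluding remarks}

The proof of Lemma \ref{key} also shows why the exceptional value $n+1$ disappears when $r>2c$. In that range every pair of $F_c$ is crowded, while the double count still shows that fewer than half of them are. So for $N\ge r\binom r2+r-1$ some color has no deficient set, and it contains a Berge-$K_N$.

Our bound on $n$ in Theorem \ref{main} is cubic in $c$, and its full strength is needed only for counting the crowded pairs. We do not know whether a bound linear in $c$ would suffice.

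\begin{thebibliography}{9}

\bibitem{ag} M. Axenovich, A. Gy\'arf\'as, A note on Ramsey numbers for Berge-$G$ hypergraphs, arXiv:1807.10062.

\bibitem{g} D. Gerbner, On Berge-Ramsey problems, \textit{Electron. J. Combin.} 27(2) (2020), P2.39.

\bibitem{gmov} D. Gerbner, A. Methuku, G. Omidi, M. Vizer, Ramsey problems for Berge hypergraphs, \textit{SIAM J. Discrete Math.} 34 (2020), 351--369; arXiv:1808.10434.

\bibitem{gp} D. Gerbner, C. Palmer, Extremal results for Berge hypergraphs, \textit{SIAM J. Discrete Math.} 31 (2017), 2314--2327.

\bibitem{glss} A. Gy\'arf\'as, J. Lehel, G. N. S\'ark\"ozy, R. H. Schelp, Monochromatic Hamiltonian Berge-cycles in colored complete uniform hypergraphs, \textit{J. Combin. Theory Ser. B} 98 (2008), 342--358.

\bibitem{hall} P. Hall, On representatives of subsets, \textit{J. London Math. Soc.} 10 (1935), 26--30.

\bibitem{p} D. P\'alv\"olgyi, Exponential lower bound for Berge-Ramsey problems, arXiv:1906.04288.

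\bibitem{stwz} N. Salia, C. Tompkins, Z. Wang, O. Zamora, Ramsey numbers of Berge-hypergraphs and related structures, \textit{Electron. J. Combin.} 26(4) (2019), P4.40.

\end{thebibliography}

\end{document}
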